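# Sharp Bounds on the Insertion-Deletion Distance of Randomly Permuted Linear Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be the largest multiplicity of a symbol in a nonconstant word of an $[n,k]_q$ linear code. Liu, Tang and Zhou proved that a random coordinate permutation gives insertion-deletion (insdel) distance at least $2n-(2\mathrm e+o(1))\sqrt{n\mu}$ if $\mu=o(n)$ and $k\log q=o(\sqrt{n\mu})$. We remove the second hypothesis and replace $2\mathrm e$ by $4$, which is best possible. The proof also settles a conjecture of Dubach on increasing subsequences of conjugation-invariant permutations. We then treat codes of constant rate. A random permutation gives linear insdel distance whenever $\mu/n$ is at most a constant below $1/2$, and this threshold is optimal. Finally, using a recent list-recovery theorem, we show that random Reed–Solomon codes of rate $R$ over any prime field with $q\ge 2n/R$ meet the half-Singleton bound up to $o(n)$.

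## I. Introduction

Codes for insertions and deletions go back to Levenshtein [2]. Their performance is measured by the insdel distance $d_{\rm I}$, which, unlike the Hamming distance, depends on the order of the coordinates. In every order, an $[n,k]_q$ linear code obeys the half-Singleton bound $d_{\rm I}\le\max\{2(n-2k+2),2\}$ [3], [4].

Lower bounds have been studied mostly for Reed–Solomon (RS) codes. Con, Shpilka and Tamo [5] showed that they attain the half-Singleton bound over very large fields. Con, Guo, Li and Zhang [6] proved that random RS codes come within $\varepsilon n$ of it when $q\ge n+2^{O(1/\varepsilon^2)}k$. Verma, Hollanti and Tajeddine [7] reduced this requirement to $q\ge n+2^{4/\varepsilon}(k-1)$ and extended the result to algebraic geometry codes; see [8, Sec. I] for related work. These results need many unused evaluation points. Applied to an initial segment of a full-length RS code, the result of [7] gives distance $2q-O(q/\log(q/k))$, and only at small rates. The direct study of full-length codes was begun by Beelen et al. [9].

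Liu, Tang and Zhou [1] considered an arbitrary linear code under a random coordinate permutation. Let $\mu$ denote the maximum symbol multiplicity among its nonconstant words. Their main theorem [1, Thm. 12] gives
$$d_{\rm I}\ge 2d_{\rm H}-(2\mathrm e+\varepsilon)\sqrt{n\mu}$$
with probability at least $1-\exp(-\frac\varepsilon2\sqrt{n\mu})$, provided that $\mu=o(n)$ and $k\log q=o(\sqrt{n\mu})$. For full-length RS codes this requires $k=o(q/(\log q)^2)$. Two questions remain.

*Question 1.* What is the correct coefficient of $\sqrt{n\mu}$, and is a restriction on the alphabet needed?

*Question 2.* What does a random permutation achieve when $\mu$ is proportional to $n$, as it is for every code of constant rate?

We prove the following.

- **The optimal constant, over every alphabet.** If $\mu=o(n)$, a random permutation gives $d_{\rm I}\ge 2n-(4+o(1))\sqrt{n\mu}$ with high probability (Theorem 7). Equality holds for full-length RS codes when $k-1$ divides $q$ or $q-1$, and for both non-MDS examples of [1]. For full-length RS codes in fixed characteristic, the best ordering has distance $2q-\Theta(\sqrt{kq})$ for all $k\ge2$ (Section III-C).

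- **Linear distance up to the optimal threshold.** If $2\mu\le(1-\varepsilon)n$, a random permutation gives $d_{\rm I}=\Omega(\varepsilon n/\log(2/\varepsilon))$ with high probability (Theorem 11). Thus almost every ordering of any RS code of fixed rate below $1/2$ corrects a constant fraction of errors.

- **The half-Singleton bound with a field size independent of the gap.** Random RS codes of rate $R$ over prime fields with $q\ge2n/R$ have $d_{\rm I}=2(n-2k)-o(n)$. For $0.45\le R<1/2$ this holds for every prime $q\ge n$, including full length (Theorem 14). This is the only result that uses the list-recovery theorem of [10].

### Organization of the paper

Section II fixes notation and states the results we quote. Section III answers Question 1, and Section IV addresses Question 2. Section V lists open problems.

## II. Preliminaries

Logarithms are natural unless a base is shown, and $H$ is the binary entropy function in bits. We write $z_+=\max\{z,0\}$.

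### A. Insdel Distance and Symbol Multiplicities

Codewords are functions on a set $V$ of $n$ *coordinates*. An *ordering* is a bijection $\pi:[n]\to V$, and the elements of $[n]$ are *positions*. Random orderings are always uniform. Put $u_\pi=(u(\pi(1)),\dots,u(\pi(n)))$ and $\mathcal C_\pi=\{u_\pi:u\in\mathcal C\}$. We use the standard identity
$$d_{\rm I}(\mathcal C_\pi)=2n-2\operatorname{LCS}(\mathcal C_\pi),$$
where $\operatorname{LCS}(\mathcal C_\pi)$ is the greatest length of a common subsequence of two distinct codewords.

Every code $\mathcal C$ below is linear and contains a nonconstant word. We write $\mu$ for the maximum of $|u^{-1}(c)|$ over nonconstant $u\in\mathcal C$ and $c\in\mathbb F_q$. An MDS code containing the all-one word $\mathbf 1$, such as an RS code, has $\mu=k-1$.

**Lemma 1.** *(a) The codewords vanishing on $S\subseteq V$ form a space of dimension at most $(\mu+1-|S|)_+$. In particular, $k\le\mu+1$, and distinct codewords agree in at most $\mu$ coordinates.*

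*(b) If $u\ne v$ are codewords and $\operatorname{LCS}(u_\pi,v_\pi)>\mu$, then neither is constant.*

*Proof.* A codeword with $\mu+1$ zeros is constant, hence zero. Enlarging $S$ to size $\mu+1$ if necessary gives (a). In (b), if one word were constant, the other would contain its symbol more than $\mu$ times and so would equal it. ∎

### B. Alignments and Relation Graphs

An *alignment* is a set $M=\{(i_1,j_1),\dots,(i_r,j_r)\}\subseteq[n]^2$ with $i_1<\dots<i_r$ and $j_1<\dots<j_r$. Its elements are *edges*, and an edge $(i,i)$ is a *loop*. Each position lies in at most two edges. There are $\binom nr^2$ alignments of size $r$, and at most $4^n$ in total. The *solution space* of $M$ is
$$W_\pi(M)=\{(u,v)\in\mathcal C\times\mathcal C:\ u(\pi(i))=v(\pi(j))\text{ for all }(i,j)\in M\}.$$
This is essentially the kernel of the matrix studied in [5]–[7]. We have $\operatorname{LCS}(u_\pi,v_\pi)\ge r$ exactly when $(u,v)\in W_\pi(M)$ for some $M$ of size $r$.

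Let $G$ be a loopless directed graph on $V$. A *noncrossing matching* is a set of edges of $G$ of the form $\{(\pi(i),\pi(j)):(i,j)\in M\}$ with $M$ an alignment. Let $L(G)$ be the largest size of such a set. Bounds on degrees refer to both indegrees and outdegrees.

Following [1], the *relation graph* $G_{u,v}$ has the edges $(x,y)$ with $x\ne y$ and $u(x)=v(y)$. Clearly $\operatorname{LCS}(u_\pi,v_\pi)\ge L(G_{u,v})$. If $u$ and $v$ are nonconstant codewords, the degrees of $G_{u,v}$ are at most $\mu$. Hence
$$m(\mathcal C):=\max\{|E(G_{u,v})|:\ u,v\in\mathcal C\text{ distinct and nonconstant}\}\le n\mu .$$

### C. Increasing Chains and List Recovery

A *chain* is a set of points in the plane that can be listed so that both coordinates strictly increase. For $\xi\ge2$, let
$$I(\xi)=2\xi\operatorname{arccosh}(\xi/2)-2\sqrt{\xi^2-4}.$$
Then $I(2)=0$ and $I'(\xi)=2\operatorname{arccosh}(\xi/2)$, so $I(\xi)>0$ for $\xi>2$.

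**Theorem 2.** *(a) ([12], [13]) The expected size $\ell_j$ of a longest chain among $j$ independent uniform points of a square satisfies $\ell_j\sim2\sqrt j$.*

*(b) ([14]) Let $\Lambda(s)$ be the size of a longest chain in a Poisson process of intensity $s^2$ on $[0,1]^2$. For fixed $\xi>2$, we have $s^{-1}\log\mathbf P(\Lambda(s)\ge\xi s)\to-I(\xi)$ as $s\to\infty$.*

The next statement is the full-length case of a theorem of Jeronimo, which followed the work of Brakensiek et al. [11]. It is used only in Section IV-B.

**Theorem 3** ([10, Thm. 1.1]). *Fix $\gamma\in(0,1)$ and $s\ge1$. Let $q$ be a sufficiently large prime, let $1\le k\le(1-\gamma)q$, and let $S_x\subseteq\mathbb F_q$ have size at most $s$ for each $x\in\mathbb F_q$. Then at most $q^{O_{\gamma,s}(1)}$ polynomials $f$ of degree less than $k$ satisfy $f(x)\in S_x$ for at least $k+\gamma q$ values of $x$.*

## III. Sharp Bounds for Codes with Sublinear Symbol Multiplicity

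We first determine the asymptotics of $L(G)$ for a single graph. We then pass to codes by a union bound whose size does not depend on $q$.

### A. Noncrossing Matchings under a Random Vertex Order

As in Dubach's construction [15], we order the vertices by independent uniform labels $U_x\in[0,1]$ and represent an edge $(x,y)$ by the point $(U_x,U_y)$. Noncrossing matchings then correspond to chains. The points are dependent, but inside a thin region they can be compared with a Poisson process. The proof replaces random variables one at a time, in the manner of McDiarmid [16] and of van den Berg and Kesten [17].

**Lemma 4.** *Let $G$ be a loopless directed graph with at most $m$ edges and degrees at most $\Delta$, where $\Delta\ge1$. Let $0<\theta\le1/2$ and $\beta=1/(1-\theta)$. Let $\Omega\subseteq[0,1]^2$ be a Borel set whose horizontal and vertical sections have measure at most $\theta/(4\Delta)$. Then the probability that the points of some $r$ pairwise vertex-disjoint edges form a chain in $\Omega$ is at most $\mathbf P(\Lambda(\sqrt{\beta^3m})\ge r)$.*

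*Proof.* Since $-\log(1-z)\le z/(1-z)$, we have
$$z\le1-\mathrm e^{-\beta z}\qquad(0\le z\le\theta).\tag{1}$$
Suppose each edge $e$ is given a finite set $T_e\subseteq[0,1]^2$. A *witness* consists of $r$ vertex-disjoint edges and one point of $T_e\cap\Omega$ for each of them, such that these points form a chain. Initially take $T_e=S_{x,e}\times S_{y,e}$ for $e=(x,y)$, where $S_{x,e}=\{U_x\}$. We modify these sets in two stages, never decreasing the probability that a witness exists.

*Stage 1.* Process the vertices in turn. At $x$, replace the sets $S_{x,e}$, $e\ni x$, by fresh independent sets. Each new set contains one uniform point and, with probability $\beta-1$, a second independent uniform point. Such a set misses a set of measure $a$ with probability $(1-a)(1-(\beta-1)a)\le\mathrm e^{-\beta a}$.

Condition on the sets at all other vertices. If there is a witness avoiding $x$, the replacement has no effect. Otherwise every witness uses exactly one edge at $x$. A witness then exists if and only if $S_{x,e}$ meets $A_e$ for some $e\ni x$, where the sets $A_e\subseteq[0,1]$ are determined by the conditioning.

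The set at the other end of $e$ has at most two elements, so $A_e$ lies in the union of two sections of $\Omega$. At most $2\Delta$ edges contain $x$, so $z:=\sum_e|A_e|\le\theta$. The conditional probability of a witness is at most $z$ before the replacement and at least $1-\mathrm e^{-\beta z}$ after it. By (1), it does not decrease.

*Stage 2.* The sets $T_e$ are now independent, and $\mathbb E|T_e\cap B|=\beta^2|B|$ for every Borel set $B$. Replace them in turn by independent Poisson processes of intensity $\beta^3$. Given the other sets, either some witness avoids $e$, or a witness exists exactly when $T_e$ meets a certain set $B\subseteq\Omega$. In the second case put $z=\beta^2|B|\le4|\Omega|\le\theta$. Again the conditional probability changes from at most $z$ to $1-\mathrm e^{-\beta z}$.

At the end, $\bigcup_eT_e$ is a Poisson process of intensity at most $\beta^3m$, and a witness is a chain of size $r$ in it. ∎

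**Proposition 5.** *Consider a sequence of loopless directed graphs $G$ with at most $m$ edges and degrees at most $\Delta$, where $1\le\Delta=o(\sqrt m)$. Order the vertices at random.*

*(a) For every fixed $\xi>2$, uniformly over such graphs,*
$$\mathbf P\big(L(G)\ge\xi\sqrt m\big)\le\exp\big(-(I(\xi)-o(1))\sqrt m\big).$$

*(b) If $G$ has exactly $m$ edges, then $L(G)/\sqrt m\to2$ in probability.*

*Proof.* Put $\lambda=\sqrt m$ and $\rho=\Delta/\lambda$. Then $\rho\to0$ and $\lambda\to\infty$.

(a) Fix $0<\eta<(\xi-2)/6$ and set
$$t=\lceil\eta\lambda\rceil,\qquad K=\rho^{-1/4},\qquad N=\lceil\rho^{1/2}\lambda\rceil=o(\lambda).$$
We show that, outside two very unlikely events, deleting fewer than $5t$ edges from a noncrossing matching makes Lemma 4 applicable.

Let $\mathcal E_1$ be the event that there are $t$ vertex-disjoint paths $x_s\to y_s\to z_s$, each on three distinct vertices, such that the sequences $(U_{x_s})$, $(U_{y_s})$ and $(U_{z_s})$ are in the same relative order. There are at most $m\Delta$ paths with two edges, so
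$$\mathbf P(\mathcal E_1)\le\frac{(m\Delta)^t}{(t!)^3}\le\Big(\frac{\mathrm e^3\rho}{\eta^3}\Big)^t=\mathrm e^{-\omega(\lambda)}.$$

A noncrossing matching contains no directed cycle, because an increasing permutation of a finite ordered set is the identity. It is therefore a union of vertex-disjoint paths, as observed in [1, Lemma 9]. A path with $i$ internal vertices contains $\lfloor(i+2)/3\rfloor\ge i/3$ vertex-disjoint paths with two edges. Outside $\mathcal E_1$, the matching thus has fewer than $3t$ internal vertices. Keeping only the first edge of each path makes its edges vertex-disjoint and discards fewer than $3t$ of them.

Next divide $[0,1]^2$ into an $N\times N$ grid. A *staircase* is a sequence of $2N-1$ cells that runs from the lower left to the upper right by steps up or to the right. There are at most $4^N$ staircases, and every chain lies in one. Call a row or column *crowded* for a staircase $\Gamma$ if it contains more than $K$ cells of $\Gamma$. The crowded columns have total width at most $2/K$, and the same holds for the rows.

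Let $\mathcal E_2$ be the event that, for some $\Gamma$, the points of $t$ vertex-disjoint edges form a chain that lies entirely in the crowded columns or entirely in the crowded rows. Then
$$\mathbf P(\mathcal E_2)\le2\cdot4^N\,\frac{m^t}{t!}\cdot\frac{(2/K)^t}{t!}\le2\cdot4^N\Big(\frac{2\mathrm e^2}{K\eta^2}\Big)^t=\mathrm e^{-\omega(\lambda)}.$$

Let $\Omega_\Gamma$ be the union of the cells of $\Gamma$ that are in no crowded row or column. Its sections have measure at most $K/N\le\rho^{1/4}/\Delta$. Lemma 4 therefore applies with $\theta=4\rho^{1/4}$, and $\beta\to1$.

Suppose that $L(G)\ge\xi\lambda$ and that neither $\mathcal E_1$ nor $\mathcal E_2$ occurs. Then some $\Omega_\Gamma$ contains a chain formed by at least $\xi\lambda-5t$ vertex-disjoint edges. Eventually $\xi\lambda-5t\ge(\xi-6\eta)\beta^{3/2}\lambda$. Lemma 4 and Theorem 2(b) give
$$\mathbf P(L(G)\ge\xi\lambda)\le\mathrm e^{-\omega(\lambda)}+4^N\exp\big(-(I(\xi-6\eta)-o(1))\lambda\big).$$
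All these estimates depend on $G$ only through $m$ and $\Delta$. Letting $\eta\to0$ proves (a).

(b) We concatenate chains from small boxes, as in [15], [18]. Fix a large constant $T$ and put $h=T/\lambda$ and $J_i=[(i-1)h,ih)$. Consider the boxes $Q_i=J_i\times J_{i+1}$ for $1\le i\le\lfloor1/h\rfloor-1$. A union of chains, one from each box, is a chain.

Let $X$ count the edges whose points lie in a given box $Q_i$. Then $\mathbb EX=T^2$. Since $J_i$ and $J_{i+1}$ are disjoint, two of these edges can share a vertex only as a common tail or a common head. The expected number of such ordered pairs is at most $2m\Delta h^3=2T^3\rho=o(1)$. It follows that $\operatorname{Var}X\le T^2+o(1)$.

By Chebyshev's inequality, with probability at least $1-1/T-o(1)$ these edges are vertex-disjoint and $X\ge T^2-T^{3/2}$. This event depends only on which vertices have labels in $J_i$ and which in $J_{i+1}$. Given that information, on this event the $X$ points are independent and uniform in $Q_i$. Hence
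$$\liminf\frac{\mathbb EL(G)}{\lambda}\ge\Big(1-\frac1T\Big)\frac{\ell_{\lceil T^2-T^{3/2}\rceil}}{T}.$$
By Theorem 2(a), the right side tends to $2$ as $T\to\infty$. On the other hand, (a) and the bound $L(G)\le\lambda^2$ give $\mathbb E(L(G)/\lambda-2)_+\to0$. Together these imply $\mathbb E|L(G)/\lambda-2|\to0$. ∎

The case $\Delta=1$ proves Conjecture 2.5 of Dubach [15], who obtained the lower constant $2$ and the upper constant $2\sqrt3$.

**Corollary 6.** *Let $\sigma_n$ be a conjugation-invariant random permutation of $[n]$ whose number of fixed points is $o(\sqrt n)$ in probability. Then the length of its longest increasing subsequence is $(2+o(1))\sqrt n$ in probability.*

*Proof.* Given its cycle type, $\sigma_n$ is distributed as $\pi^{-1}\sigma\pi$ with $\sigma$ fixed and $\pi$ uniform. Its increasing subsequences without fixed points are the noncrossing matchings of the graph with edges $(x,\sigma(x))$, $\sigma(x)\ne x$. Fixed points change the length by at most their number. Now apply Proposition 5(b), which holds along every sequence of cycle types with $o(\sqrt n)$ fixed points. ∎

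### B. Insdel Distance of Randomly Permuted Linear Codes

The alphabet condition in [1] comes from a union bound over $q^{2k}$ pairs of codewords. We sum instead over $2k$ edges of the alignment that determine its solution space. This step is in the spirit of sample compression [19].

**Theorem 7.** *Let $\mathcal C$ be a sequence of $[n,k]_q$ linear codes, and let $\pi$ be a random ordering.*

*(a) If $\mu=o(n)$, then for every fixed $\varepsilon>0$,*
$$\mathbf P\Big(d_{\rm I}(\mathcal C_\pi)\ge2n-(4+\varepsilon)\sqrt{n\mu}\Big)\ge1-\exp\Big(-\big(I(2+\tfrac\varepsilon2)-o(1)\big)\sqrt{n\mu}\Big).$$

*(b) If $\mu+k\log(\mathrm en/k)=o(\sqrt{m(\mathcal C)})$, then in probability*
$$d_{\rm I}(\mathcal C_\pi)=2n-(4+o(1))\sqrt{m(\mathcal C)}.$$

*Proof.* Put $m=n\mu$ in case (a) and $m=m(\mathcal C)$ in case (b). In case (a), Lemma 1 gives $k\le2\mu$, so $k\log(\mathrm en/k)\le2\mu\log(\mathrm en/(2\mu))=o(\sqrt{n\mu})$. Thus in both cases
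$$m\ge m(\mathcal C),\qquad\mu+k=o(\sqrt m),\qquad\binom n{2k}^2=\mathrm e^{o(\sqrt m)}.\tag{2}$$
Fix $\xi>\xi'>2$, and fix a list of all pairs of distinct nonconstant codewords.

Let $B$ be an alignment of size $2k$, and let $P_B$ be the set of its at most $4k$ positions. Define $\mathcal E_B$ to be the event that both of the following hold:

- $W_\pi(B)$ contains a pair from the list;
- for the first such pair $(u^*,v^*)$, the graph obtained from $G_{u^*,v^*}$ by deleting the vertices $\pi(P_B)$ has a noncrossing matching of size at least $\xi'\sqrt m$.

The restriction of $\pi$ to $P_B$ determines $W_\pi(B)$, and hence determines this graph. Given the restriction, the remaining vertices are in uniformly random order. Proposition 5(a) with $\Delta=\mu$ gives
$$\mathbf P(\mathcal E_B)\le\exp\big(-(I(\xi')-o(1))\sqrt m\big).$$

Now suppose that $\operatorname{LCS}(\mathcal C_\pi)\ge\xi\sqrt m$. By (2) and Lemma 1(b), there is an alignment $M$ with $|M|\ge\xi\sqrt m\ge2k$ whose solution space contains a pair from the list. As $\mathcal C\times\mathcal C$ has dimension $2k$, some $B\subseteq M$ of size $2k$ satisfies $W_\pi(B)=W_\pi(M)$.

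The first listed pair $(u^*,v^*)$ in this space satisfies every equation of $M$. At most $8k$ edges of $M$ meet $P_B$, and at most $\mu$ are loops by Lemma 1(a). The other edges number at least $\xi\sqrt m-8k-\mu\ge\xi'\sqrt m$, so $\mathcal E_B$ occurs.

Summing over $B$, using (2), and letting $\xi'\to\xi$, we obtain
$$\mathbf P\big(\operatorname{LCS}(\mathcal C_\pi)\ge\xi\sqrt m\big)\le\exp\big(-(I(\xi)-o(1))\sqrt m\big).$$
This proves (a) and the lower bound on $d_{\rm I}$ in (b). For the upper bound in (b), apply Proposition 5(b) to a relation graph with $m(\mathcal C)$ edges. ∎

Since $I'>1$ on $[\mathrm e,\infty)$, we have $I(\mathrm e+\varepsilon/2)>\varepsilon/2$. Part (a) therefore implies [1, Thm. 12], including its probability estimate. By part (b), the constant $4$ is attained whenever $m(\mathcal C)\sim n\mu$.

To apply this to RS codes, let $d<q$ divide $q-1$ or $q$. In the first case put $P_d(X)=X^d$. In the second put $P_d(X)=\prod_{a\in A}(X-a)$, where $A$ is an additive subgroup of $\mathbb F_q$ of order $d$. Every nonempty fiber of $P_d$ has size $d$, except for the fiber $\{0\}$ in the first case. Hence
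$$(q-1)d\le|\{(x,y)\in\mathbb F_q^2:P_d(x)=P_d(y)\}|\le qd.\tag{3}$$

**Corollary 8.** *Let $\mathcal C$ be a sequence of MDS codes containing $\mathbf 1$, over arbitrary finite fields, with $2\le k=o(n)$. With high probability,*
$$d_{\rm I}(\mathcal C_\pi)\ge2n-(4+o(1))\sqrt{(k-1)n}.$$
*Equality holds for full-length RS codes if $k-1$ divides $q$ or $q-1$, and in particular for $k=2$ and $k=3$.*

*Proof.* The inequality is Theorem 7(a). For equality, let $d=k-1$ and choose $b$ with $P_d(b)\ne P_d(0)$. The codewords $P_d(X)$ and $P_d(X+b)$ are distinct and nonconstant. By (3), their relation graph has at least $(q-2)d$ edges. So $m(\mathcal C)\sim qd$, and Theorem 7(b) applies. ∎

**Example 9.** Suppose that $\mathbf 1\in\mathcal C$, $q\to\infty$ and $\mu\sim n/q$. Fix a nonconstant $u\in\mathcal C$. Every pair $(x,y)$ with $u(x)\ne u(y)$ is an edge of $G_{u,u+c\mathbf 1}$ for some $c\ne0$. Thus $m(\mathcal C)\ge n(n-\mu)/q\sim n\mu$, and in probability
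$$d_{\rm I}(\mathcal C_\pi)=2n-(4+o(1))\,n/\sqrt q .$$
This gives $2q^2-(4+o(1))q^{3/2}$ for the $[q^2,3]_q$ Reed–Muller code of [1, Ex. 17]. It gives $2q^3-(4+o(1))q^2$ for the $[q^3,3]_{q^2}$ Hermitian code of [1, Ex. 18].

### C. An Upper Bound for Reed–Solomon Codes of Growing Dimension

The block second-moment argument of [1, Thm. 19], applied to the polynomials $P_d$, gives a bound that holds for every ordering and becomes stronger as the dimension grows.

**Proposition 10.** *Let $d\le\min\{k-1,q/4\}$ divide $q$ or $q-1$, and put $h=\lceil\sqrt{q/d}\,\rceil$. Every $[n,k]_q$ RS code, in every ordering, has $\operatorname{LCS}\ge\frac1{13}\lfloor n/h\rfloor$.*

*Proof.* Let $f=P_d(aX+b)$ and $g=P_d(a'X+b')$, with $a,b,a',b'$ independent and uniform in $\mathbb F_q$. The values of $f$ at two distinct points are independent, and the same holds for $g$. By (3), the probability $p=\mathbf P(f(x)=g(y))$ lies in $[d/(2q),d/q]$.

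Take $\lfloor n/h\rfloor$ disjoint blocks of $h$ consecutive evaluation points. Let $Z$ count the pairs $(x,y)$ in one block with $f(x)=g(y)$. Then $\mathbb EZ=h^2p$ and $\mathbb EZ^2\le h^2p+2h^3pd/q+h^4p^2$. Therefore
$$\mathbf P(Z>0)\ge\Big(\frac1{h^2p}+\frac{2d}{qhp}+1\Big)^{-1}\ge\frac17 .$$
Also $\mathbf P(f=g)\le p^2\le1/16$. Hence some pair $f\ne g$ has a match in at least a fraction $\frac17-\frac1{16}>\frac1{13}$ of the blocks. One match from each such block gives a common subsequence. ∎

In fixed characteristic we can take for $d$ a power of the characteristic with $d=\Omega(k)$. Corollary 8 gives a matching bound when $k=o(q)$, and the bound $\operatorname{LCS}\le q$ suffices when $k=\Omega(q)$. The best ordering of a full-length RS code therefore has distance $2q-\Theta(\sqrt{kq})$, uniformly for $2\le k\le q$. For these fields, this answers the question on growing dimension in [1, Sec. V] up to a constant factor.

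## IV. Random Orderings of Codes of Constant Rate

### A. Linear Insdel Distance up to the Threshold $\mu=n/2$

**Theorem 11.** *Fix $\varepsilon\in(0,1)$ and $\delta\in(0,1/2)$ with $H(\delta)\le\varepsilon/64$. For all sufficiently large $n$, every linear code of length $n$ with $2\mu\le(1-\varepsilon)n$ satisfies*
$$\mathbf P\big(d_{\rm I}(\mathcal C_\pi)>2\delta n\big)\ge1-2^{-\varepsilon n/40}.$$

One can take $\delta=\Omega(\varepsilon/\log(2/\varepsilon))$. For MDS codes containing $\mathbf 1$, the half-Singleton bound reads $d_{\rm I}\le\max\{2(n-2\mu),2\}$. The threshold $n/2$ is therefore optimal, and $\delta$ is optimal up to a factor $O(\log(2/\varepsilon))$.

We first show that long alignments have solution spaces of bounded dimension. For a subspace $W\subseteq\mathcal C\times\mathcal C$, put two coordinates $x,x'$ in the same *left class* if $u(x)=u(x')$ for all $(u,v)\in W$. Define *right classes* in the same way using $v$. An edge $(i,j)$ of an alignment is *$\tau$-light for $W$* if $i\ne j$ and both the left class of $\pi(i)$ and the right class of $\pi(j)$ have size at most $\tau n$.

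The next lemma uses the sequential exposure of [7]. There, an equation is unlikely to be redundant because many evaluation points are unused. Here we obtain a small probability by counting only light edges.

**Lemma 12.** *Fix a subspace $W_0\subseteq\mathcal C\times\mathcal C$ and $0<\tau\le\eta<1$. Except with probability $8^n(\tau/\eta)^{\eta n}$, the following holds. For every alignment $M$ and every subspace $W\subseteq W_0\cap W_\pi(M)$, fewer than $\dim W_0+2\eta n+2$ edges of $M$ are $\tau$-light for $W$.*

*Proof.* Put $b=\lceil\eta n\rceil$ and fix $M$. List its nonloop edges in increasing order as $e_s=(i_s,j_s)$. The positions $p_s=\max\{i_s,j_s\}$ strictly increase. Let $W_s=W_0\cap W_\pi(\{e_1,\dots,e_s\})$. If $p_s=i_s$, define
$$S_s=\{x\in V:\ u(x)=v(\pi(j_s))\text{ for all }(u,v)\in W_{s-1}\},$$
and define $S_s$ symmetrically if $p_s=j_s$. This set is determined by $\pi(1),\dots,\pi(p_s-1)$.

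Call $s$ *exceptional* if $p_s\le n-b$, $|S_s|\le\tau n$ and $\pi(p_s)\in S_s$. Given the earlier values of $\pi$, this has probability at most $\tau n/b\le\tau/\eta$. So there are $b$ or more exceptional indices with probability at most $2^n(\tau/\eta)^b$. Summing over $M$ gives the probability in the statement.

Suppose that at least $\dim W_0+2b$ edges of $M$ are $\tau$-light for some $W\subseteq W_0\cap W_\pi(M)$. At most $\dim W_0$ indices have $W_s\ne W_{s-1}$, and at most $b$ have $p_s>n-b$. Thus at least $b$ light edges $e_s$ have $W_s=W_{s-1}$ and $p_s\le n-b$. For each of them, $\pi(p_s)\in S_s$. Since $W\subseteq W_{s-1}$, the set $S_s$ lies in the corresponding class of $\pi(p_s)$ for $W$, so $|S_s|\le\tau n$. All these indices are therefore exceptional. ∎

**Proposition 13.** *Let $0<\eta<1$, $\tau=\eta2^{-7/\eta}$ and $\kappa=\lceil2/\tau\rceil$. With probability at least $1-2^{-n}$, every alignment $M$ with at most $\mu$ loops and $|M|\ge2\mu+2\eta n+4$ satisfies $\dim W_\pi(M)\le\kappa$.*

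*Proof.* For $A,B,D\subseteq V$, let $W_0(A,B,D)$ consist of the pairs $(u,v)$ of codewords with $u=0$ on $A$, $v=0$ on $B$, and $u=v$ on $D$. The conclusion of Lemma 12 holds for all $8^n$ of these spaces except with probability $64^n2^{-7n}=2^{-n}$. Assume that it does, and suppose that an alignment $M$ as in the statement has $\dim W_\pi(M)>\kappa$.

Start with $W=W_\pi(M)$. Let $A$ and $B$ be the sets of common zeros of the first and second components of $W$, respectively. Each is a class or is empty. If a left class other than $A$ has more than $\tau n$ elements, replace $W$ by the subspace on which $u$ vanishes on that class, and update $A$ and $B$. Do the same for right classes.

Each step lowers $\dim W$ by one and increases $|A|+|B|$ by more than $\tau n$. The process therefore stops after fewer than $2/\tau$ steps, with $W\ne0$. By Lemma 1(a), $a:=\min\{|A|,|B|\}\le\mu$.

Let $D=\{\pi(i):(i,i)\in M\}$ and $W_0=W_0(A,B,D)$, so that $W\subseteq W_0$. A pair $(u,v)$ is determined by $u-v$ together with either component. Lemma 1(a) thus gives
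$$\dim W_0\le(\mu+1-a)+(\mu+1-|D|).$$
For $(i,j)\in M$, we have $\pi(i)\in A$ if and only if $\pi(j)\in B$. This happens for at most $a$ edges, and every other nonloop edge is $\tau$-light for $W$. The number of light edges is therefore at least
$$|M|-a-|D|\ge\dim W_0+2\eta n+2,$$
which contradicts Lemma 12. ∎

A switching argument now excludes the remaining solutions.

*Proof of Theorem 11.* Put $\eta=\varepsilon/8$, $t=\lceil\eta n\rceil$ and $\ell=n-\lfloor\delta n\rfloor$. Since $\delta\le H(\delta)\le\varepsilon/64$, for large $n$ we have
$$\ell-4t\ge2\mu+2\eta n+4,\qquad\ell\ge3t,\qquad n-2t\ge\max\{2\mu,t\}.\tag{4}$$
Let $\mathcal G$ be the event in Proposition 13. Call an alignment $M$ of size $\ell$ *bad* if $W_\pi(M)$ contains a pair with $u\ne v$. By Lemma 1, a bad alignment has at most $\mu$ loops, and both words of the pair are nonconstant.

Fix an alignment $M$ of size $\ell$ with at most $\mu$ loops. Each edge shares a position with at most two others, so we can fix $t$ edges $e_s=(i_s,j_s)$ of $M$ with pairwise disjoint sets of positions. List the positions outside these edges as $z_c$, $c\in\mathbb Z/n'\mathbb Z$, where $n'\ge n-2t$. For each shift $h\in\mathbb Z/n'\mathbb Z$, the $t$ transpositions $\sigma_s=(i_s\ \ z_{s+h})$ are disjoint. Say that $s$ is *sensitive* for $(u,v)$ if the equation of $e_s$ holds for exactly one of the orderings $\pi$ and $\pi\sigma_s$.

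Suppose that $M$ is bad, with pair $(u,v)$, and write $y=\pi(z_{s+h})$. Under $\pi\sigma_s$, the equation of $e_s$ becomes $u(y)=v(\pi(j_s))$ if $i_s\ne j_s$, and $u(y)=v(y)$ otherwise. In either case it holds for at most $\mu\le n'/2$ shifts. By averaging, some $h$ makes at least $t/2$ indices sensitive.

Now fix $h$, and condition on the coset of $\pi$ under the group generated by $\sigma_1,\dots,\sigma_t$. What remains of $\pi$ is $t$ independent fair bits. Let $M'$ consist of the edges of $M$ that avoid the $2t$ moved positions. The space $W=W_\pi(M')$ contains $W_\pi(M)$ and depends only on the coset. Since $|M'|\ge\ell-4t$, (4) shows that $\dim W\le\kappa$ whenever the coset meets $\mathcal G$.

The equation of $e_s$ depends only on the $s$-th bit, so it gives two linear forms on $W$, one for each value of that bit. Among these $2t$ forms, the set that vanishes at a given point of $W$ is determined by a basis of its span. Hence there are at most $(2t+1)^\kappa$ such sets. Each set specifies the sensitive indices and the value that each of their bits must take for the equation to hold. Therefore
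$$\mathbf P(M\text{ is bad and }\mathcal G\text{ holds})\le n(2t+1)^\kappa2^{-t/2}.$$

There are at most $2^{2H(\delta)n}\le2^{\varepsilon n/32}$ alignments of size $\ell$, and $t/2\ge\varepsilon n/16$. For large $n$ we conclude that
$$\mathbf P\big(\operatorname{LCS}(\mathcal C_\pi)\ge\ell\big)\le2^{-n}+n(2t+1)^\kappa2^{-\varepsilon n/32}\le2^{-\varepsilon n/40}.\qquad∎$$

### B. The Half-Singleton Bound for Reed–Solomon Codes over Prime Fields

A *random RS code* has an evaluation vector $\boldsymbol\alpha$ that is uniform among the $n$-tuples of distinct elements of $\mathbb F_q$. For $n=q$, it is a randomly permuted full-length code.

**Theorem 14.** *Fix $R\in(0,1/2)$ and $\varepsilon>0$. Let $k=\lfloor Rn\rfloor$, and let $q$ be a prime with*
$$q\ge\max\{n,\ 2^{H(2R)/R}\,k\}.\tag{5}$$
*With probability $1-\exp(-\Omega_{R,\varepsilon}(n))$, a random $[n,k]_q$ RS code has $d_{\rm I}\ge2(n-2k)-2\varepsilon n$.*

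Condition (5) does not involve $\varepsilon$. Since $H(x)\le x\log_2(\mathrm e/x)$, it holds whenever $q\ge2n/R$. For $0.45\le R<1/2$ it holds for every $q\ge n$, because then $H(2R)<1/2<R\log_2(1/R)$.

The proof rests on the following lemma, which is valid for all linear codes.

**Lemma 15.** *For every $\eta\in(0,1)$ there is an integer $s$ such that, for large $n$, the following holds with probability at least $1-2^{-n}$. If distinct codewords satisfy $\operatorname{LCS}(u_\pi,v_\pi)>2\mu+5\eta n$, then some set of at most $s$ symbols occupies more than $\mu+\eta n$ coordinates in each of $u$ and $v$.*

*Proof.* Put $J=\lceil2/\eta\rceil$ and $\tau_0=\eta$. For $0\le j<J$, let
$$s_j=\lceil2/\tau_j\rceil,\qquad\tau_{j+1}=\eta\big(64(s_j+1)^2\big)^{-1/\eta}<\tau_j,$$
and let $s=s_{J-1}$.

Consider two families, each of at most $s_j$ disjoint subsets of $V$, and a set $D\subseteq V$. They define the space $W_0$ of pairs $(u',v')$ of codewords such that $u'$ is constant on each set of the first family, $v'$ is constant on each set of the second, and $u'=v'$ on $D$. There are at most $(2(s_j+1)^2)^n$ such spaces. Apply Lemma 12 to each of them with $\tau=\tau_{j+1}$. The total failure probability over all $j$ is at most $J4^{-n}\le2^{-n}$.

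Assume that no failure occurs, and let $(u,v)\in W_\pi(M)$ with $u\ne v$. Give a symbol $c$ the weight $|u^{-1}(c)|+|v^{-1}(c)|$. The weights sum to $2n$. So for some $j<J$, the symbols with weight in $(\tau_{j+1}n,\tau_jn]$ have total weight at most $\eta n$. Call a symbol *heavy* if its weight exceeds $\tau_jn$. There are at most $s_j$ heavy symbols.

Suppose that the heavy symbols occupy only $a\le\mu+\eta n$ coordinates of one of the two words. Take the space $W_0$ defined by their level sets in $u$ and in $v$, and by $D=\{\pi(i):(i,i)\in M\}$. It contains $(u,v)$. By Lemma 1(a), $|D|\le\mu$ and
$$\dim W_0\le s_j+(\mu+1-a)_++(\mu+1-|D|)\le s+2\mu+2+\eta n-a-|D|.$$
At least $|M|-|D|-a-\eta n$ edges of $M$ are nonloops that match a symbol of weight at most $\tau_{j+1}n$. These edges are $\tau_{j+1}$-light for the span of $(u,v)$. Lemma 12 now gives $|M|<2\mu+4\eta n+s+4$, which is at most $2\mu+5\eta n$ for large $n$. ∎

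*Proof of Theorem 14.* We may assume that $\xi:=2R+\varepsilon<1$. We must show that $\operatorname{LCS}\le2k+\varepsilon n$. If $q\ge n+2^{4/\varepsilon}(k-1)$, then by [7] the code corrects $n-2k+1-\lfloor\varepsilon n\rfloor$ errors with probability at least $1-2^{-n}$, which suffices. So assume that $q=O_\varepsilon(n)$.

Take $\eta=\varepsilon/5$ and $s$ as in Lemma 15. Let $\mathcal F$ be the set of nonconstant polynomials of degree less than $k$ that map more than $k-1+\eta n$ elements of $\mathbb F_q$ into some set of $s$ symbols. For a suitable constant $\gamma\in(0,1/2)$ and large $n$, we have $\eta n-1\ge\gamma q$. Applying Theorem 3 to each of the at most $q^s$ sets of symbols gives $|\mathcal F|=n^{O(1)}$.

Given the set of evaluation points, their order is uniform. By Lemmas 1(b) and 15, except with probability $2^{-n}$, any two distinct polynomials whose codewords have $\operatorname{LCS}>2k+\varepsilon n$ both lie in $\mathcal F$. It therefore suffices to show, for each fixed pair of distinct nonconstant $f,g$, that a common subsequence of length $\ell=\lceil2k+\varepsilon n\rceil$ is exponentially unlikely.

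We first reduce the number of symbols. Put $\rho=2^{-H(2R)/R}$, so that $k\le\rho q$. Let $T=\lceil q^{1/4}\rceil$, and let $\phi:\mathbb F_q\to[T]$ be a uniformly random map. Each of the following three fractions has expectation at most $1/T$:

- the fraction of pairs $(x,y)\in\mathbb F_q^2$ with $f(x)\ne f(y)$ and $\phi(f(x))=\phi(f(y))$;
- the corresponding fraction for $g$;
- the fraction of $x\in\mathbb F_q$ with $f(x)\ne g(x)$ and $\phi(f(x))=\phi(g(x))$.

Fix $\phi$ for which all three are at most $3/T$, and write $\bar f=\phi\circ f$ and $\bar g=\phi\circ g$. A fiber of $\bar f$ of size $F$ contains at least $F(F-k)$ pairs of the first kind, so $F\le k+q\sqrt{3/T}$. Thus all fibers of $\bar f$ and $\bar g$, and also the set $\{x:\bar f(x)=\bar g(x)\}$, have size at most $(\rho+o(1))q$. Applying $\phi$ cannot decrease the LCS.

Suppose first that the evaluation points are independent and uniform, and expose them from left to right. The edges of a fixed alignment are completed at distinct times, and each is satisfied with conditional probability at most $\rho+o(1)$. Hence $\bar f(\boldsymbol\alpha)$ and $\bar g(\boldsymbol\alpha)$ have a common subsequence of length $\ell$ with probability at most $\binom n\ell^2(\rho+o(1))^\ell$.

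To pass to distinct points, draw $q$ independent uniform points and record the value $(\bar f(x),\bar g(x))\in[T]^2$ of each. With probability at least $(q+1)^{-T^2}=\mathrm e^{-o(n)}$, every value occurs exactly as often as it does on $\mathbb F_q$ [20, Thm. 11.1.4]. Conditioned on this event, the first $n$ values have the same law as under sampling without replacement. Therefore
$$\log_2\mathbf P\big(\operatorname{LCS}(f(\boldsymbol\alpha),g(\boldsymbol\alpha))\ge\ell\big)\le2\xi n\Big(\frac{H(\xi)}{\xi}-\frac{H(2R)}{2R}\Big)+o(n).$$
The function $H(x)/x$ is strictly decreasing, so the right side is $-\Omega(n)$, uniformly in $f$ and $g$. A union bound over the pairs from $\mathcal F$ completes the proof. ∎

**Remark 16.** For a statement valid for all primes, the order $n/R$ of the field size cannot be improved. Let $R$ be small and $j=\lfloor10^{-4}R^{-2}\rfloor$. Take a large prime $q\equiv1\pmod j$, and put $k=1+(q-1)/j$ and $n=\lceil k/R\rceil$. Then $q=\Theta(n/R)$. Proposition 10 with $d=k-1$ gives $\operatorname{LCS}\ge n/(30\sqrt j)>3k$ for every evaluation vector.

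## V. Conclusion

For every linear code with $\mu=o(n)$, a random ordering has insdel distance at least $2n-(4+o(1))\sqrt{n\mu}$, and the constant is sharp. The distance remains linear until $\mu/n$ reaches $1/2$. Over prime fields, random RS codes meet the half-Singleton bound asymptotically with a ratio $q/n$ that depends only on the rate.

Three problems remain open. We have determined the constant for a random ordering, but not for the best ordering. We do not know whether the logarithmic factor in Theorem 11 can be removed. Finally, the proof of Theorem 14 would extend to all finite fields given a list-recovery bound of $\mathrm e^{o(q)}$ in place of Theorem 3.

## References

[1] H. Liu, C. Tang, and Z. Zhou, "The insertion-deletion distance of linear codes under random coordinate permutations," arXiv:2611.32240, 2026.

[2] V. I. Levenshtein, "Binary codes capable of correcting deletions, insertions, and reversals," *Soviet Phys. Dokl.*, vol. 10, 1966.

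[3] K. Cheng, V. Guruswami, B. Haeupler, and X. Li, "Efficient linear and affine codes for correcting insertions/deletions," *SIAM J. Discrete Math.*, vol. 37, 2023.

[4] H. Chen, "Coordinate-ordering-free upper bounds for linear insertion-deletion codes," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[5] R. Con, A. Shpilka, and I. Tamo, "Reed–Solomon codes against adversarial insertions and deletions," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[6] R. Con, Z. Guo, R. Li, and Z. Zhang, "Random Reed–Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets," in *Proc. ICALP*, 2025; arXiv:2407.07299.

[7] N. Verma, C. Hollanti, and R. Tajeddine, "Algebraic geometry codes approach the half-Singleton bound with constant field size," arXiv:2609.05017, 2026.

[8] N. Verma, C. Hollanti, and R. Tajeddine, "A generalized half-Singleton bound for list decoding of insertion/deletion errors," arXiv:2610.23270, 2026.

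[9] P. Beelen, R. Con, A. Gruica, M. Montanucci, and E. Yaakobi, "Reed–Solomon codes against insertions and deletions: Full-length and rate-1/2 codes," arXiv:2501.11371, 2025.

[10] F. G. Jeronimo, "Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes," arXiv:2609.05870, 2026.

[11] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng, "Algorithmic list decoding of Reed–Solomon codes up to capacity," arXiv:2609.08005, 2026.

[12] B. F. Logan and L. A. Shepp, "A variational problem for random Young tableaux," *Adv. Math.*, vol. 26, 1977.

[13] A. M. Vershik and S. V. Kerov, "Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux," *Soviet Math. Dokl.*, vol. 18, 1977.

[14] T. Seppäläinen, "Large deviations for increasing sequences on the plane," *Probab. Theory Related Fields*, vol. 112, 1998.

[15] V. Dubach, "A geometric approach to conjugation-invariant random permutations," arXiv:2402.10116, 2024.

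[16] C. McDiarmid, "Clutter percolation and random graphs," *Math. Programming Stud.*, vol. 13, 1980.

[17] J. van den Berg and H. Kesten, "Inequalities with applications to percolation and reliability," *J. Appl. Probab.*, vol. 22, 1985.

[18] M. Kiwi, M. Loebl, and J. Matoušek, "Expected length of the longest common subsequence for large alphabets," *Adv. Math.*, vol. 197, 2005.

[19] N. Littlestone and M. Warmuth, "Relating data compression and learnability," manuscript, 1986.

[20] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
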